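# Mutual stationarity across singular cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adolf and Ben-Neria proved it consistent that every sequence of stationary sets of bounded cofinality on the cardinals $\aleph_{\omega n+1}$ is mutually stationary. From supercompact cardinals we obtain a model in which this holds, and in which every sequence of stationary sets with finitely many cofinalities, on any countable set of larger regular cardinals, is mutually stationary. In particular, the sequence may use a full tail of the regular cardinals below $\aleph_{\omega^2}$. The theorem also covers sequences of arbitrary length, subject to a nonstationarity condition on successors of singular cardinals. Two ZFC results show that its restrictions cannot simply be removed.

## 1. Introduction

Let $K\subseteq\Lambda$ be a set of uncountable regular cardinals, and let $S_\kappa\subseteq\kappa$ for $\kappa\in K$. A set $x$ *meets $\vec S$ on $I$* if $\sup(x\cap\kappa)\in S_\kappa$ for every $\kappa\in x\cap K\cap I$. Following Foreman and Magidor [FM], $\vec S$ is *mutually stationary* if for every $F:\Lambda^{<\omega}\to\Lambda$, some $x\subseteq\Lambda$ closed under $F$ meets $\vec S$ on $\Lambda$.

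### Previous results

Foreman and Magidor proved in ZFC that every sequence of stationary sets of cofinality $\omega$ is mutually stationary. For arbitrary stationary sets of uncountable cofinality on successor cardinals, the best results I know are the following.

* Ben-Neria [BN, Theorems 1.3 and 1.6] used infinitely many supercompact cardinals to obtain mutual stationarity for all stationary $S_n\subseteq\aleph_n$, $n>k$, whose members have cofinality $\omega$ or $\omega_k$. Adkisson and Sinapova [AS] combined the fixed-cofinality statement with the tree property at $\aleph_{\omega+1}$, and with the failure of SCH.
* Adolf and Ben-Neria [AB] used an $(\omega+2)$-strong cardinal to obtain mutual stationarity for all stationary $S_n\subseteq\aleph_{\omega n+1}$ of bounded cofinality. They also treated $\omega$-sequences of finite blocks of cardinals separated by gaps.

These consistency results all concern sequences of order type $\omega$. Adolf and Ben-Neria ask about uncountable sequences, and pose the following question.

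> Is it consistent that for every $\beta<\omega^2$, every sequence of stationary sets $S_{\alpha+1}\subseteq\aleph_{\alpha+1}\cap\operatorname{cof}(\le\aleph_\beta)$, $\beta\le\alpha<\omega^2$, is mutually stationary?

### New results

Let $\mu$ be an infinite cardinal. A *$\mu$-pattern* is a pair $(K,c)$, where $K$ is a set of regular cardinals above $\mu$ and $c$ assigns to each $\kappa\in K$ an infinite regular cardinal $c(\kappa)\le\mu$. Put $c(\lambda)=\omega$ for regular $\lambda\notin K$. The pattern is *admissible* if the following hold for every singular cardinal $\eta>\mu$.

* **(C)** If $\operatorname{cf}\eta=\omega$, then $c$ is constant on some unbounded set of double successor cardinals below $\eta$.
* **(U)** If $\operatorname{cf}\eta>\omega$, then the set of cardinals $\sigma<\eta$ with $\sigma^+\in K$ is nonstationary in $\eta$.

**Theorem A.** If ZFC with a proper class of supercompact cardinals is consistent, then so is ZFC + GCH together with the following statement.

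> For every $\mu$ and every admissible $\mu$-pattern $(K,c)$, every sequence of stationary sets $S_\kappa\subseteq\kappa\cap\operatorname{cof}(c(\kappa))$, $\kappa\in K$, is mutually stationary. The witnesses can be taken to satisfy $\mu\subseteq x$ and $|x|=\mu$.

For a limit ordinal $\Omega\le\omega_1$, a sequence of supercompact cardinals of order type $\Omega$ suffices to obtain this statement for all $K\subseteq\aleph_\Omega$.

Condition (C) holds if $c$ has finite range, and also if $K$ contains no double successors. Condition (U) holds if $K$ is countable. It also holds if $K$ omits the cardinals $\aleph_{\omega^2\cdot\alpha+1}$, $\alpha\ge1$, because the multiples of $\omega^2$ form a club in every ordinal of uncountable cofinality. Every stationary subset of $\kappa\cap\operatorname{cof}(\le\mu)$ has a stationary subset of a single cofinality. This gives the following.

**Corollary.** In the model of Theorem A, let $K$ be a set of regular cardinals above $\mu$, and let $S_\kappa\subseteq\kappa\cap\operatorname{cof}(\le\mu)$ be stationary for $\kappa\in K$. Suppose that $K$ is countable, or that it omits all $\aleph_{\omega^2\cdot\alpha+1}$, $\alpha\ge1$. Then $\vec S$ is mutually stationary in each of these cases:

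1. only finitely many cofinalities occur;
2. $K$ contains no double successors.

Case 2 contains the conclusion of the main theorem of [AB]. It extends that conclusion to every countable set of successors of singular cardinals, and to arbitrary sets of cardinals of the form $\aleph_{\omega(\alpha+1)+1}$.

Case 1 gives the statement in the displayed question for every $\beta<\omega$. It gives it for every $\beta<\omega^2$ when finitely many cofinalities occur, in particular for any fixed cofinality. The same holds with any countable ordinal in place of $\omega^2$.

Case 1 goes beyond [BN] even on the $\aleph_n$, since it allows all patterns in two uncountable cofinalities. Adolf, Cox and Welch left the consistency of that assertion open, and proved that it implies the existence of $0^{\P}$ [ACW, Theorem 8]. Thus some increase over the large cardinal assumption of [AB] is necessary. I do not claim that supercompactness is optimal.

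The two admissibility conditions correspond to actual obstructions.

**Theorem B.**

1. In the models constructed for Theorem A, the sequence $\langle\aleph_{\omega+n+1}\cap\operatorname{cof}(\aleph_{2n+2}):n<\omega\rangle$ is not mutually stationary.
2. (ZFC) Let $\rho$ be measurable and $\mu\ge\rho$ regular. Let $\langle\sigma_\alpha:\alpha<\rho\rangle$ be a strictly increasing continuous sequence of cardinals above $\mu$. There are stationary sets $S_\alpha\subseteq\sigma_\alpha^+\cap\operatorname{cof}(\mu)$ for which mutual stationarity with witnesses $x\supseteq\mu$ fails.

Part 1 follows from a ZFC theorem (Theorem 5.1), which shows that the unrestricted statement in the displayed question contradicts a free-subset property of $\aleph_\omega$. I do not settle whether that statement is consistent when the free-subset property fails. I also leave open the case of a full tail of the regular cardinals below $\aleph_{\omega_1}$, where (U) fails.

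### Method

The end-extension argument in Section 2 adapts the closed-ideal method of [CFM] and [BN]. Treating a larger cardinal before smaller ones goes back to Baumgartner [Ba], and the use of gaps between blocks appears in [LS]. The main new step is to adjoin to a model, as a single element, a witness for an entire interval of cardinals. This permits an induction through singular cardinals.

## 2. End extensions

A poset is *$\nu$-closed* if every descending sequence of length less than $\nu$ has a lower bound. For an uncountable regular cardinal $\nu$, we use the following form of generic strong compactness of $\nu^+$.

**Principle $(*)_\nu$.** For every proper $\nu^+$-complete filter $\mathcal F$ on a set $Z$, there are a nonempty $\nu$-closed poset $\mathbb R$ and proper $\nu^+$-complete filters $\mathcal F_r\supseteq\mathcal F$ on $Z$, for $r\in\mathbb R$, such that:

* $r'\le r$ implies $\mathcal F_{r'}\supseteq\mathcal F_r$;
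* for every $f:Z\to\nu$, there are densely many $r$ such that $f$ is constant on a member of $\mathcal F_r$.

We call $(\mathbb R,\langle\mathcal F_r:r\in\mathbb R\rangle)$ a *$\nu$-system for $\mathcal F$*.

In Sections 2, 3 and 5, a *model* is an elementary submodel of $(H_\theta,\in,<_\theta)$, where $\theta$ is a sufficiently large regular cardinal and $<_\theta$ is a well-order. If $M$ is a model and $A\subseteq B\in M$, then
$$M[A]=\{f(s):f\in M\text{ is a function},\ s\in A^{<\omega}\cap\operatorname{dom}f\}$$
is the least model including $M\cup A$. This is the standard description of the Skolem hull, obtained by restricting Skolem functions to $B^{<\omega}$.

A model $M$ is *$\nu$-approachable* if $\nu\in M$ and there are a limit ordinal $\tau<\nu$ and a sequence $\langle a_i:i<\tau\rangle$ such that
$$|a_i|<\nu\ \text{ and }\ \vec a\restriction i\in M\ \text{ for all }i<\tau,\qquad M\subseteq\bigcup_{i<\tau}a_i.$$
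This implies $|M|<\nu$. Every countable model containing $\nu$ is $\nu$-approachable, as witnessed by finite sets $a_i$.

**Lemma 2.1.** Let $M$ be $\nu$-approachable and contain $Z$ and a $\nu$-system for a filter $\mathcal F$ on $Z$. Then every $C\in\mathcal F$, whether or not it belongs to $M$, has an element $z$ such that $M[\{z\}]\cap\nu=M\cap\nu$.

*Proof.* Fix $\langle a_i:i<\tau\rangle$ witnessing approachability. Recursively let $r_i$ be the $<_\theta$-least condition below all $r_k$, $k<i$, such that every $f:Z\to\nu$ in $a_i$ is constant on a member of $\mathcal F_{r_i}$. Such a condition exists because $\mathbb R$ is $\nu$-closed and $|a_i|<\nu$. It is definable from $\vec a\restriction(i+1)$ and parameters in $M$, so $r_i\in M$.

If $f:Z\to\nu$ belongs to $M$, choose $i$ with $f\in a_i$. There is a unique $v(f)$ with $f^{-1}\{v(f)\}\in\mathcal F_{r_i}$, and $v(f)\in M$.

Let $r$ be a lower bound of all the $r_i$. Since $|M|<\nu$, the set
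$$C\cap\bigcap\{f^{-1}\{v(f)\}:f\in M,\ f:Z\to\nu\}$$
belongs to $\mathcal F_r$. Choose $z$ in it. Every element of $M[\{z\}]\cap\nu$ has the form $f(z)$ for such an $f$, and hence belongs to $M$. ∎

**Lemma 2.2.** Let $\lambda$ be regular and uncountable, and let $\tau<\lambda$ be a limit ordinal. Let $N$ be a model of size less than $\lambda$. Suppose $N$ is the increasing union of sets $N_i$, $i<\tau$, and every proper initial segment of $\vec N$ belongs to $N$.

Let $M=N[A]$, with $\lambda\in M$. Suppose $A\subseteq\bigcup_{i<\tau}\gamma_i$, where $\vec\gamma$ is a nondecreasing sequence of ordinals below $\lambda$ whose proper initial segments belong to $M$. Then $M$ is $\lambda$-approachable.

*Proof.* Put
$$a_i=\{f(s):f\in N_i\text{ is a function},\ s\in\gamma_i^{<\omega}\cap\operatorname{dom}f\}.$$
These sets have size less than $\lambda$ and cover $M$. Each $\vec a\restriction i$ is definable from $\vec N\restriction i$ and $\vec\gamma\restriction i$. ∎

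In particular, if $N$ is countable, $\sigma$ is an infinite cardinal, $A\subseteq\sigma$ and $\sigma\in N[A]$, then $N[A]$ is $\sigma^+$-approachable. To see this, take finite sets $N_i$ and $\gamma_i=\sigma$.

## 3. The induction

**Theorem 3.1.** Let $\Lambda>\mu$ be a limit cardinal. Assume $2^\sigma=\sigma^+$ and $(*)_{\sigma^+}$ for every cardinal $\sigma\in[\mu,\Lambda)$. Let $(K,c)$ be an admissible $\mu$-pattern with $K\subseteq\Lambda$, and let $S_\kappa\subseteq\kappa\cap\operatorname{cof}(c(\kappa))$ be stationary for $\kappa\in K$. Then $\vec S$ is mutually stationary, with witnesses of size $\mu$ that include $\mu$.

### Preparation

For regular $\lambda\in(\mu,\Lambda]\setminus K$, put $S_\lambda=\lambda\cap\operatorname{cof}(\omega)$. These sets are auxiliary: the phrase "meets $\vec S$" continues to refer only to cardinals in $K$.

For each regular $\lambda\in(\mu,\Lambda]$ and each $\zeta\in S_\lambda$, fix an increasing cofinal map $\gamma^\lambda_\zeta:c(\lambda)\to\zeta$. Let $b^\lambda_\zeta$ be its range.

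If $\lambda=\sigma^{++}$ with $\sigma\ge\mu$, we make an adjustment. Since $(\sigma^+)^\mu=\sigma^+$, there is a surjection $e_\lambda:\lambda\to{}^{<c(\lambda)}\lambda$. For club many $\zeta<\lambda$, every sequence of length less than $c(\lambda)$ that is bounded in $\zeta$ belongs to $e_\lambda[\zeta]$. Intersect $S_\lambda$ with this club. Then enlarge $b^\lambda_\zeta$, within $\zeta$, so that
$$\gamma^\lambda_\zeta\restriction i\in e_\lambda[b^\lambda_\zeta]\qquad\text{for all }i<c(\lambda).\tag{1}$$
In all cases, $b^\lambda_\zeta$ is a cofinal subset of $\zeta$ of size at most $\mu$.

For a cardinal $\nu$ and an ordinal $\eta$ with $\mu\le\nu\le\eta\le\Lambda$, define
$$T(\nu,\eta)=\{x:\nu\subseteq x\subseteq\eta,\ |x|=\nu,\ x\text{ meets }\vec S\text{ on }(\nu,\eta)\}.$$
For a cardinal $\sigma\in(\nu,\Lambda]$, put $T^*(\nu,\sigma)=T(\nu,\sigma)$ if $\sigma$ is singular. If $\sigma$ is regular, put
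$$T^*(\nu,\sigma)=\{x\in T(\nu,\sigma):\sup x\in S_\sigma\text{ and }b^\sigma_{\sup x}\subseteq x\}.$$

A set $T\subseteq T(\nu,\eta)$ is *stationary* if for every $F:\eta^{<\omega}\to\eta$, some member of $T$ is closed under $F$. Since its members include $\nu$, any $\nu$ functions can be coded by one. We may therefore require closure under $\nu$ given functions, and inclusion of $\nu$ given points. For stationary $T$, the sets
$$\{x\in T:x\text{ is closed under }F\}$$
thus generate a proper $\nu^+$-complete filter $\mathcal C_T$ on $T$.

We shall prove that every $T(\nu,\eta)$ is stationary. The case of $T(\mu,\Lambda)$ is the theorem.

### Three lemmas

**Lemma 3.2.** Let $\lambda>\nu$ be regular. If $T(\nu,\zeta)$ is stationary for every $\zeta\in[\nu,\lambda)$, then $T^*(\nu,\lambda)$ is stationary.

*Proof.* Given $F:\lambda^{<\omega}\to\lambda$, choose $\zeta\in S_\lambda$ above $\nu$ and closed under $F$. Choose $x\in T(\nu,\zeta)$ that is closed under $F$ and includes $b^\lambda_\zeta$. Then $x\in T^*(\nu,\lambda)$. ∎

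**Lemma 3.3.** Let $\sigma$ be a cardinal with $\nu<\sigma\le\eta$. If $T^*(\nu,\sigma)$ and $T(\sigma,\eta)$ are stationary, then so is $T(\nu,\eta)$.

*Proof.* Given $F:\eta^{<\omega}\to\eta$, choose $y\in T(\sigma,\eta)$ closed under $F$. Choose functions $h_i:y\to y$, $i<\mu$, so that $\{h_i(\kappa):i<\mu\}$ is a cofinal subset of $y\cap\kappa$ whenever $\kappa\in y\cap K$ and $\kappa>\sigma$.

There are at most $\mu\le\nu$ finitary compositions of $F$ and the $h_i$. Choose $t\in T^*(\nu,\sigma)$ containing every value below $\sigma$ that these compositions take on tuples from $t$. Let $x\subseteq y$ be the closure of $t$ under $F$ and the $h_i$.

Then $|x|=\nu$ and $x\cap\sigma=t$, so $x$ meets $\vec S$ on $(\nu,\sigma]$. For $\kappa\in x\cap K$ above $\sigma$, we have $\sup(x\cap\kappa)=\sup(y\cap\kappa)\in S_\kappa$. ∎

**Lemma 3.4.** Let $\mu<\nu<\sigma<\Lambda$ be cardinals, with $\nu$ a successor, and suppose $T=T^*(\nu,\sigma)$ is stationary. Let $M\supseteq\mu+1$ be a $\nu$-approachable model containing $\sigma$, $T$, the family $\vec b$, and a $\nu$-system for $\mathcal C_T$. Then there is $A\subseteq\sigma$ such that $M'=M[A]$ satisfies:

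1. $|M'|=|M|$, $M'\cap\nu=M\cap\nu$ and $M'\cap\sigma=A$;
2. $M'$ meets $\vec S$ on $(\nu,\sigma]$;
3. if $\sigma$ is regular, then $\sup A\in S_\sigma$ and $b^\sigma_{\sup A}\subseteq A$.

*Proof.* The members of $T$ that are closed under every $f:\sigma^{<\omega}\to\sigma$ in $M$ form a set in $\mathcal C_T$. By Lemma 2.1, there is such an $x$ for which $P=M[\{x\}]$ satisfies $P\cap\nu=M\cap\nu$. Put $A=P\cap x$.

We have $M\subseteq M'\subseteq P$ and $|P|=|M|$. The closure of $x$ gives $M'\cap\sigma\subseteq x$. Hence $M'\cap\sigma=A$, and item 1 follows.

Let $\kappa\in A\cap K$ be above $\nu$. The set $x\cap\kappa$ belongs to $P$ and has a cofinal subset of size at most $\mu$. By elementarity some such subset belongs to $P$, and it is included in $P$ because $\mu+1\subseteq P$. Therefore
$$\sup(A\cap\kappa)=\sup(x\cap\kappa)\in S_\kappa.$$

If $\sigma$ is regular, then $b^\sigma_{\sup x}$ belongs to $P$, and so is included in $P\cap x=A$. This proves item 3 and completes item 2. ∎

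### Proof of Theorem 3.1

We prove by induction on $\eta\le\Lambda$ that $T(\nu,\eta)$ is stationary for all cardinals $\nu\in[\mu,\eta]$ simultaneously. The induction hypothesis and Lemma 3.2 give
$$T^*(\nu',\sigma)\text{ is stationary for all cardinals }\mu\le\nu'<\sigma<\eta.\tag{2}$$

If $|\eta|=\nu$, then $\eta$ itself belongs to $T(\nu,\eta)$, which is therefore stationary. If $\nu<|\eta|<\eta$, apply this observation, (2), and Lemma 3.3 with $\sigma=|\eta|$. If $\eta>\nu$ is regular, apply Lemma 3.2.

It remains to treat a singular cardinal $\eta>\nu$.

**Case 1: $\operatorname{cf}\eta=\omega$.** By (C), choose an increasing sequence of double successors $\nu_n>\nu^{++}$, cofinal in $\eta$, on which $c$ has a constant value $\tau\le\mu$. By (2) and $(*)_{\nu_n}$, fix a $\nu_n$-system for the filter $\mathcal C_{T^*(\nu_n,\nu_{n+1})}$, for each $n$.

Let $F:\eta^{<\omega}\to\eta$. Build an increasing chain $\langle N_i:i<\tau\rangle$ of models of size $\nu$ such that $\vec N\restriction(i+1)\in N_{i+1}$. Require that $N_0$ include $\nu+1$ and contain $F$, $\vec S$, $\vec b$, $\vec e$, and the sequences just chosen. Let $N=\bigcup_{i<\tau}N_i$.

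We construct an increasing sequence of models $M_n=N[A_n]$ of size $\nu$ such that:

* $A_n=M_n\cap\nu_n$, and $M_n$ meets $\vec S$ on $(\nu,\nu_n]$;
* $\zeta_n=\sup A_n$ belongs to $S_{\nu_n}$, and $b^{\nu_n}_{\zeta_n}\subseteq A_n$;
* $M_{n+1}\cap\nu_n=A_n$.

To start, use (2) to choose $A_0\in T^*(\nu,\nu_0)$ closed under every function $\nu_0^{<\omega}\to\nu_0$ in $N$. Then $N[A_0]\cap\nu_0=A_0$.

Suppose $M_n$ is given. By (1), every proper initial segment of $\gamma^{\nu_n}_{\zeta_n}$ belongs to $M_n$. This sequence has length $\tau$, the same length as $\vec N$. Also $A_n\subseteq\zeta_n$, since $A_n$ has no largest element. Lemma 2.2 shows that $M_n$ is $\nu_n$-approachable.

Apply Lemma 3.4 to the pair $\nu_n<\nu_{n+1}$ to obtain $A_{n+1}$. Since $A_n\subseteq A_{n+1}$, we have $M_n[A_{n+1}]=N[A_{n+1}]$, and all the requirements persist.

The union $M=\bigcup_nM_n$ satisfies $M\cap\nu_n=A_n$ for every $n$. Thus $M\cap\eta$ belongs to $T(\nu,\eta)$ and is closed under $F$.

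**Case 2: $\delta=\operatorname{cf}\eta>\omega$.** Since $\eta$ is singular, it has a club subset consisting of singular cardinals. By (U), there is a strictly increasing continuous sequence $\langle\sigma_i:i<\delta\rangle$ of singular cardinals, cofinal in $\eta$, such that
$$\sigma_0>\max(\nu,\delta),\qquad \sigma_i^+\notin K\ \text{ for all }i<\delta.$$
Every member of $K\cap(\sigma_0,\eta)$ then lies in one of the intervals $(\sigma_i^+,\sigma_{i+1})$.

By (2) and Lemma 3.3, it suffices to prove that $T(\sigma_0,\eta)$ is stationary. Fix $F:\eta^{<\omega}\to\eta$. For each $i$, fix a $\sigma_i^+$-system for $\mathcal C_{T^*(\sigma_i^+,\sigma_{i+1})}$. Let $N$ be a countable model containing $F$, $\eta$, $\vec S$, $\vec b$, $\vec\sigma$, and this sequence of systems.

We construct an increasing continuous chain of models $M_i$, $i<\delta$, of size $\sigma_0$, such that
$$M_i=N[M_i\cap\sigma_i].$$
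Begin with $M_0=N[\sigma_0]$. Since $\delta\subseteq M_0$, this model contains every $\sigma_i$ and every chosen system.

Given $M_i$, the remark after Lemma 2.2 shows that it is $\sigma_i^+$-approachable. Lemma 3.4 gives a model $M_{i+1}$ of the required form that meets $\vec S$ on $(\sigma_i^+,\sigma_{i+1})$ and satisfies
$$M_{i+1}\cap\sigma_i^+=M_i\cap\sigma_i^+.$$
Taking unions at limits preserves the required form and size.

Let $M=\bigcup_{i<\delta}M_i$. Then $M\cap\sigma_{i+1}=M_{i+1}\cap\sigma_{i+1}$ for every $i$. Hence $M\cap\eta$ belongs to $T(\sigma_0,\eta)$ and is closed under $F$. ∎

## 4. The forcing

We obtain the hypotheses of Theorem 3.1 by a standard iteration of Levy collapses. We use the usual facts about iterations and lifting embeddings from [Cu], including the following consequence of its absorption theorem (Section 14).

> Suppose $\nu<\kappa<\kappa'$, with $\nu$ regular and $\kappa'$ inaccessible. If $\mathbb Q$ is separative, $\nu$-closed and of size less than $\kappa'$, then $\mathbb Q\times\operatorname{Col}(\nu,[\kappa,\kappa'))$ is forcing equivalent to $\operatorname{Col}(\nu,[\kappa,\kappa'))$.

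Let $\Omega$ be a limit ordinal or $\mathrm{Ord}$. Let $\langle\kappa_\xi:\xi<\Omega\rangle$ be an increasing sequence of supercompact cardinals such that $\sup_{\zeta<\xi}\kappa_\zeta$ is singular for every limit $\xi<\Omega$.

This singularity is automatic when $\Omega\le\omega_1$. Given a proper class of supercompacts, we can arrange it with $\Omega=\mathrm{Ord}$ by cutting the universe at the least inaccessible limit of supercompacts, if there is one.

Fix a successor cardinal $\nu_0<\kappa_0$. For Theorem A, take $\nu_0=\omega_1$. Iterate with full support, forcing at stage $\xi$ with $\operatorname{Col}(\nu_\xi,<\kappa_\xi)$, taken in separative form. Here $\nu_{\xi+1}=\kappa_\xi$, and at limit stages
$$\nu_\xi=\Big(\big(\sup_{\zeta<\xi}\kappa_\zeta\big)^+\Big)^{V[G_\xi]}.$$

The iteration before stage $\xi$ has size less than $\kappa_\xi$, and the tail from stage $\xi$ is $\nu_\xi$-directed closed. In the class case, the increasing closure of the tails ensures that ZFC is preserved.

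In the extension, the regular cardinals in $[\nu_0,\sup_\xi\kappa_\xi)$ are exactly the $\nu_\xi$, and
$$\nu_\xi^+=\kappa_\xi,\qquad 2^{<\nu_\xi}=\nu_\xi.$$
The second equation holds because stage $\xi$ collapses $2^{<\nu_\xi}$ to $\nu_\xi$, and no bounded subsets of $\nu_\xi$ are added from that stage on. When $\nu_0=\omega_1$, we therefore have $\nu_\xi=\aleph_{\xi+1}$, and GCH holds below $\aleph_\Omega$.

**Proposition 4.1.** In the extension, $(*)_{\nu_\xi}$ holds for every $\xi<\Omega$.

*Proof.* Write $\nu=\nu_\xi$ and $\kappa=\kappa_\xi$. Let $\mathcal F$ be a proper $\kappa$-complete filter on $Z$, which we may take to be an ordinal.

In the class case, pass to a sufficiently long initial segment of the iteration. The remaining tail adds no subsets of $\mathcal P(Z)$, no functions $Z\to\nu$, and no $\nu$-sequences. It therefore preserves any $\nu$-system for $\mathcal F$.

We may thus write the extension as $W[g][h]$. Here $W=V[G_\xi]$, the filter $g$ is generic for $\operatorname{Col}(\nu,<\kappa)$, and $h$ is generic for a separative $\kappa$-directed closed poset $\mathbb Q\in W[g]$. By the Levy–Solovay theorem, $\kappa$ is supercompact in $W$.

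Choose $\chi$ much larger than these posets and $\mathcal F$, and regard the domain of $\mathbb Q$ as a subset of $\chi$. In $W$, take $j:W\to M$ with critical point $\kappa$, such that $j(\kappa)>\chi$ and ${}^\chi M\subseteq M$.

Let $\mathbb C=\operatorname{Col}(\nu,[\kappa,j(\kappa)))$. By absorption in $M[g]$, forcing with $\mathbb C$ over $W[g][h]$ produces a generic $g'\supseteq g$ for $\operatorname{Col}(\nu,<j(\kappa))$ with $h\in M[g']$. Lift the embedding to
$$j:W[g]\to M[g'].$$

Since $j\restriction\chi\in M$, the set $j[h]$ belongs to $M[g']$. It is directed and has size less than $j(\kappa)$ there, so it has a lower bound $q\in j(\mathbb Q)$. Forcing with $j(\mathbb Q)$ below $q$ gives a further lift
$$j:W[g][h]\to M[g'][h'].$$

Let $\mathbb R=\mathbb C*(j(\mathbb Q)\restriction\dot q)$ be this two-step forcing over $W[g][h]$. No sequences of ordinals of length less than $\nu$ are added between $W$ and $W[g']$. Thus $\mathbb C$ is $\nu$-closed in $W[g][h]$, and $M[g']$ is closed under sequences of length less than $\nu$ in $W[g']$. It follows that $\mathbb R$ is $\nu$-closed.

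The set $j[\mathcal F]$ belongs to $M[g'][h']$, because it equals $j(E)[j[\chi]]$ for any surjection $E:\chi\to\mathcal F$ in $W[g][h]$. It has size less than $j(\kappa)$ there. Since $j(\mathcal F)$ is proper and $j(\kappa)$-complete, there is $z\in\bigcap j[\mathcal F]$.

Choose an $\mathbb R$-name $\dot z$ for such a point, and define in $W[g][h]$
$$\mathcal F_r=\{A\subseteq Z:r\Vdash\dot z\in j(\check A)\}.$$
These are proper filters extending $\mathcal F$, and they grow as $r$ is strengthened. They are $\nu^+$-complete because $j$ has critical point $\nu^+$.

Finally, if $f:Z\to\nu$, then $j(f)(z)<\nu$. Densely many $r$ decide this value. If $r$ decides it to be $\alpha$, then $f^{-1}\{\alpha\}\in\mathcal F_r$. ∎

Theorem A follows from Proposition 4.1 and Theorem 3.1.

## 5. Two obstructions

We use the standard equivalent formulation of mutual stationarity in which the witness is an elementary submodel of a large $H_\chi$ containing a prescribed parameter. It follows by taking $F$ to code the Skolem functions. We write $<^*$ and $\le^*$ for comparison outside a bounded subset of the domain.

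### Infinitely many cofinalities on consecutive cardinals

Call an increasing sequence $\langle\mu_n:n<\omega\rangle$ of uncountable regular cardinals *free* if the following holds. For every parameter $p$, there are a countable model $N$ containing $p$ and $\vec\mu$, and ordinals $\alpha_n,\beta_n<\mu_n$, such that the models
$$N_n=N[\{\alpha_m,\beta_m:m\ge n\}]$$
satisfy
$$N_{n+1}\cap\mu_n\subseteq\alpha_n,\qquad N_{n+1}[\{\alpha_n\}]\cap\mu_n\subseteq\beta_n.\tag{3}$$
This is a variant of the free-subset property studied by Shelah [Sh] and Koepke [Ko].

**Theorem 5.1 (ZFC).** If $\vec\mu$ is free and $\lambda\ge\sup_n\mu_n$ is a cardinal, then
$$\langle\lambda^{+(n+1)}\cap\operatorname{cof}(\mu_n):n<\omega\rangle$$
is not mutually stationary.

*Proof.* Put $\lambda_n=\lambda^{+(n+1)}$. By diagonalization, choose for each $n$ a $<^*$-increasing sequence $\langle f^n_\xi:\xi<\lambda_{n+1}\rangle$ of functions from $\lambda_n$ to $\lambda_n$.

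Suppose $X\prec H_\chi$ contains $\vec\lambda$ and $\vec f$, and $\sup(X\cap\lambda_n)$ has cofinality $\mu_n$ for every $n$. Fix strictly increasing cofinal maps $h_n:\mu_n\to X\cap\lambda_n$. Apply freeness to the parameter $(\vec\lambda,\vec f,\vec h)$, and put
$$Y_n=X\cap N_n\cap\lambda_n,\qquad d_n=h_n(\alpha_n),\qquad d'_n=h_n(\beta_n).$$

For $\gamma\in X\cap\lambda_n$, the least $i$ with $\gamma\le h_n(i)$ is definable from $\gamma$ and $h_n$. Hence (3) gives
$$X\cap N_{n+1}\cap\lambda_n\subseteq d_n,\qquad X\cap N_{n+1}[\{\alpha_n\}]\cap\lambda_n\subseteq d'_n.\tag{4}$$

Let $\xi<\xi'$ belong to $Y_{n+1}$. The least ordinal from which $f^n_\xi$ is pointwise below $f^n_{\xi'}$ belongs to $X\cap N_{n+1}\cap\lambda_n$. By (4), it is below $d_n$. Thus
$$\xi\longmapsto f^n_\xi(d_n)$$
is strictly increasing on $Y_{n+1}$.

The values of this map belong to $X\cap N_{n+1}[\{\alpha_n\}]\cap\lambda_n$, and therefore to $Y_n\cap d'_n$. Since $d'_n\in Y_n$, we obtain $\operatorname{otp}Y_{n+1}<\operatorname{otp}Y_n$ for every $n$. This is impossible. ∎

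**Proof of Theorem B(1).** It suffices to show that $\mu_n=\aleph_{2n+2}$ defines a free sequence in our models.

Choose a countable model $N$ containing the given parameter and $\vec\mu$. Require also that it contain, for each $n$, an $\aleph_{2n+1}$-system for the filter of cobounded subsets of $\mu_n$. For each $n$ separately, apply Lemma 2.1 twice to find $\alpha_n,\beta_n<\mu_n$ such that
$$N\cap\mu_n\subseteq\alpha_n,\qquad N[\{\alpha_n\}]\cap\mu_n\subseteq\beta_n,$$
and
$$N[\{\alpha_n,\beta_n\}]\cap\aleph_{2n+1}=N\cap\aleph_{2n+1}.$$

For $m\ge1$, we have $2^{\mu_{m-1}}=\aleph_{2m+1}$. Consequently, every function $\mu_{m-1}^{<\omega}\to\mu_{m-1}$ in $N[\{\alpha_m,\beta_m\}]$ already belongs to $N$. For every $B\subseteq\mu_{m-1}$, it follows that
$$N[B\cup\{\alpha_m,\beta_m\}]\cap\mu_{m-1}=N[B]\cap\mu_{m-1}.$$

Each element of a hull uses only finitely many of the pairs $(\alpha_m,\beta_m)$. Removing the highest pair repeatedly gives
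$$N_{n+1}[B]\cap\mu_n=N[B]\cap\mu_n\qquad\text{for all }B\subseteq\mu_n.$$
Taking $B=\varnothing$ and $B=\{\alpha_n\}$ proves (3). Now apply Theorem 5.1 with $\lambda=\aleph_\omega$. ∎

### Successors along a club

**Proof of Theorem B(2).** Put $\lambda_\alpha=\sigma_\alpha^+$. Throughout this proof, limit ordinals are nonzero.

We use the following standard fact [J, Chapter 24]. If $\mu>2^{|A|}$ is regular, every sequence of length $\mu$ of ordinal functions on $A$ that is strictly increasing modulo an ideal has an exact upper bound. In particular, it has a least upper bound.

*The functions.* Let $\beta<\rho$ be a limit ordinal. Any family $\{u_i:i<\sigma_\beta\}$ in $\prod_{\alpha<\beta}\lambda_\alpha$ has a $<^*$-bound in that product, namely
$$\alpha\longmapsto\sup\{u_i(\alpha)+1:i<\sigma_\alpha\}.$$
Also $2^{|\beta|}<\rho\le\mu$. We can therefore construct a $<^*$-increasing sequence $\langle f^\beta_\xi:\xi<\lambda_\beta\rangle$ in this product such that, whenever $\operatorname{cf}\xi=\mu$, the function $f^\beta_\xi$ is a least upper bound of its predecessors.

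*The stationary sets.* We find stationary $S_\alpha\subseteq\lambda_\alpha\cap\operatorname{cof}(\mu)$ such that
$$f^\beta_\zeta(\alpha)\notin S_\alpha\qquad\text{whenever }\beta\text{ is a limit},\ \alpha<\beta,\ \zeta\in S_\beta.\tag{5}$$

By recursion on $\beta$, choose pairwise disjoint stationary sets $S_{\beta,i}\subseteq\lambda_\beta\cap\operatorname{cof}(\mu)$, for $i<\rho^+$. At nonlimit stages, choose them arbitrarily.

Let $\beta$ be a limit. For each $\zeta<\lambda_\beta$, the set
$$\{i<\rho^+:\exists\alpha<\beta\ \ f^\beta_\zeta(\alpha)\in S_{\alpha,i}\}$$
has size at most $|\beta|$, and so is bounded in $\rho^+$. Since $\lambda_\beta>\rho^+$, a single bound $i_\beta$ works on a stationary set of $\zeta\in\lambda_\beta\cap\operatorname{cof}(\mu)$. Split that set into the stationary sets $S_{\beta,i}$.

Finally, choose $i<\rho^+$ above every $i_\beta$, and put $S_\alpha=S_{\alpha,i}$. Then (5) holds.

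*The contradiction.* Suppose $X\prec H_\chi$ includes $\mu$, contains $\vec\lambda$ and $\vec f$, and meets these sets. Since $\rho\subseteq X$, every $\lambda_\alpha$ belongs to $X$. Thus
$$g(\alpha):=\sup(X\cap\lambda_\alpha)\in S_\alpha\qquad\text{for all }\alpha<\rho.$$

Let $\beta$ be a limit. The function $g\restriction\beta$ pointwise bounds $f^\beta_\xi$ for every $\xi\in X\cap\lambda_\beta$. It is therefore a $\le^*$-bound for all $f^\beta_\xi$ with $\xi<g(\beta)$. Since $\operatorname{cf}g(\beta)=\mu$, leastness gives $f^\beta_{g(\beta)}\le^*g\restriction\beta$. By (5), equality holds at no coordinate. Hence
$$f^\beta_{g(\beta)}<^*g\restriction\beta.\tag{6}$$

For increasing finite sequences of limit ordinals below $\rho$, define
$$t(\alpha)=g(\alpha),\qquad t(\alpha_0,\alpha_1,\dots,\alpha_m)=f^{\alpha_1}_{t(\alpha_1,\dots,\alpha_m)}(\alpha_0).$$
Thus $t(\alpha_0,\dots,\alpha_m)<\lambda_{\alpha_0}$.

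Let $U$ be a normal measure on $\rho$. Recall that if $B\in U$ and $h:[B]^k\to\rho$ satisfies $h(s)<\min s$, then $h$ is constant on $[B']^k$ for some $B'\subseteq B$ in $U$. We claim that for each $m$ there is a set $B_m\in U$ of limit ordinals such that all increasing tuples from $B_m$ satisfy
$$t(\alpha_0,\dots,\alpha_{m+1})<t(\alpha_0,\dots,\alpha_m).\tag{7}$$

For $m=0$, (6) gives this inequality for all $\alpha_0<\alpha_1$ above some threshold $h(\alpha_1)<\alpha_1$. Make the threshold constant on a set in $U$, and remove the ordinals up to that constant.

Suppose $B_m$ is given. For $\alpha_1<\dots<\alpha_{m+2}$ in $B_m$, the induction hypothesis gives
$$f^{\alpha_1}_{t(\alpha_1,\dots,\alpha_{m+2})}<^*f^{\alpha_1}_{t(\alpha_1,\dots,\alpha_{m+1})}.$$
The threshold for this inequality is below $\alpha_1$. Again make it constant on a set in $U$ and remove an initial segment. This produces $B_{m+1}$ and proves the claim.

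Choose $\alpha_0<\alpha_1<\cdots$ in $\bigcap_mB_m$. By (7),
$$t(\alpha_0)>t(\alpha_0,\alpha_1)>t(\alpha_0,\alpha_1,\alpha_2)>\cdots,$$
a contradiction. ∎

Starting the iteration of Section 4 with $\nu_0=\mu^+$ preserves a measurable cardinal $\rho\le\mu$. Theorem B therefore shows, relative to large cardinals, that neither (C) nor (U) can be deleted from Theorem 3.1.
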